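\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\setlist{noitemsep,topsep=3pt}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Breaker wins island by island on hypergraphs of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Maker-Breaker game, two players alternately claim vertices of a hypergraph, Maker trying to own a whole edge and Breaker trying to stop her. Galliot, Gravier and Sivignon characterized the winner on hypergraphs of rank 3 through intersections of subhypergraphs called dangers, and deduced a polynomial-time algorithm. We give a short, self-contained proof of their theorem, including its description of winning moves and its bound of three rounds. The part of the board that Maker can reach by forcing moves falls into disjoint islands, and Breaker plays on each island separately. This replaces the structural study of compound dangers on which the original proof rests. The same decomposition decides the game in time $O(n^7+n^5|E|)$ on a hypergraph with $n$ vertices and $|E|$ edges.
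\end{abstract}

\section{Introduction}

\hspace{\parindent}\textbf{Maker-Breaker games.} Two players take turns claiming vertices of a hypergraph. Maker, who starts, wins if she obtains every vertex of an edge, and Breaker wins otherwise. Schaefer \cite{Sch78} proved that finding the winner is \textsf{PSPACE}-complete. According to a preprint of Galliot \cite{Gal25}, this remains true when all edges have size 4.

\bigskip
\textbf{Our problem.} For \textit{rank} 3, meaning that edges have size at most 3, Galliot, Gravier and Sivignon \cite{GGS} showed that Breaker wins exactly when, at each vertex, the dangers of a certain family $\D_2$ have a second non-marked vertex in common. Consequently, whenever Maker wins, she can force one of two elementary winning patterns within three rounds, and the winner can be found in polynomial time. Our aim is a simpler proof of these results.

\bigskip
\textbf{Previous work.} Kutz \cite{Kut05} solved the case where two edges share at most one vertex. Rahman and Watson \cite{RW20} conjectured, for a more general game on 3-CNF formulas, that a bounded number of rounds suffices to force a winning pattern. The proof in \cite{GGS} studies compound dangers, which are unions of elementary ones. It determines how a chain can meet such a union, sorts these unions into two types, and treats each type in turn. The algorithm also calls on a companion paper \cite{GGS23}, which computes the vertices reachable by chains by organizing them into \textit{islands}.

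A preprint of Bahack \cite{Bah22} also announces a polynomial-time algorithm, through a bounded-depth search for different patterns. Its Lemma 14, a reduction to paths whose intermediate edges overlap no other edge, fails as stated for the edges $\{1,2\}$, $\{1,3,4\}$, $\{4,5,6\}$, $\{6,7\}$, $\{2,4,5\}$. We therefore take \cite{GGS} as our point of comparison.

\bigskip
\textbf{Our approach and results.} We use the islands as separate boards for Breaker. A fork is a move that activates more elementary dangers than one reply can destroy. We prove by induction that Breaker wins on every island without forks. After a round that leaves no fork, the edges that avoid the islands are untouched edges of the initial hypergraph, so a second induction gives the theorem. Of compound dangers, only the definition is needed.

Several ingredients come from earlier work, and we prove all those that we use. Marked hypergraphs, dangers and the easy direction of the theorem are from \cite{GGS}, and Lemmas \ref{touch} and \ref{tadpole} condense its union lemmas. So is the idea of replying far from the marked vertices, and Claim \ref{mates} adapts its argument on snakes avoiding a given vertex. We measure ``far'' by a domination order, which also appears in \cite{Bah22}. Proposition \ref{islands} is essentially a case of the structure theorem of \cite{GGS23}, for which we give a direct proof. Our contribution is the reduction of the game to islands (Theorem \ref{thmA}) and the short induction that it allows.

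Section \ref{S2} fixes the terminology. Section \ref{S3} defines dangers and states the results. Section \ref{S4} constructs the islands, Section \ref{S5} proves the results, and Section \ref{S6} concludes.

\section{Definitions and basics}\label{S2}

\subsection{The game on marked hypergraphs}

A \textit{marked hypergraph} is a finite hypergraph in which some vertices are marked, meaning that Maker owns them. Subhypergraphs inherit the marks. All our hypergraphs are 3-uniform. This covers rank 3, since smaller edges can be padded with marked vertices.

In a \textit{round}, Maker marks a non-marked vertex $x$, then Breaker deletes a non-marked vertex $y$ and the edges containing it. We write $H^{+x}$, $H^{-y}$ and $H^{+x-y}$ for the results of these operations, and $H-Y$ for the deletion of a set $Y$. Play goes on while non-marked vertices remain. We call $H$ a \textit{Maker win} if Maker, moving first, can force a fully marked edge, and a \textit{Breaker win} otherwise. It is a \textit{trivial Maker win} if some edge has at least two marked vertices.

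\begin{proposition}\label{boards}
Let $X_1,\dots,X_k$ be Breaker wins whose sets of non-marked vertices are pairwise disjoint. Suppose that the non-marked part of each edge of $H$ contains the non-marked part of an edge of some $X_i$. Then $H$ is a Breaker win.
\end{proposition}

\begin{proof}
Breaker answers each move in the $X_i$ where it was made, following a winning strategy there. If this prescribes no available vertex, he plays arbitrarily, which cannot hurt him. Maker completes no edge of any $X_i$, hence none of $H$.
\end{proof}

With $k=1$, we see that a Breaker win remains one if we pass to a subhypergraph or remove marks.

\subsection{Chains, cycles and tadpoles}

\begin{definition}
An \textit{$ab$-chain} consists of distinct vertices $a=u_0,v_1,u_1,\dots,v_k,u_k=b$, where $k\geq0$, and of the edges $\{u_{i-1},v_i,u_i\}$. Its \textit{pairs read from $a$} are $\{v_1,u_1\},\dots,\{v_k,u_k\}$, in this order.
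\end{definition}

The pairs read from $b$ are the sets $\{v_i,u_{i-1}\}$, so no set is a pair in both directions. When we speak of a chain \textit{from $a$}, its pairs are read from $a$, and either vertex of its last pair may serve as its other end. To \textit{cut} it at a pair is to discard everything after that pair. Any two vertices $u,v$ of a chain $P$ are the ends of a subchain $P[u,v]$.

\begin{definition}
An \textit{$a$-cycle} is the union of two $au$-chains, with $u\neq a$, that share only $a$ and $u$. Its vertices of degree 2 are \textit{inner} and the others are \textit{outer}. It is a $v$-cycle for every inner vertex $v$. An \textit{$a$-tadpole} is the union of an $au$-chain, its \textit{tail}, and a $u$-cycle that share only $u$. We allow $u=a$, so $a$-cycles are $a$-tadpoles.
\end{definition}

In particular, two edges sharing two vertices form a cycle. A chain \textit{splits} a set $\{p,q\}$ if it contains exactly one of $p,q$. Observe that
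\begin{equation}\label{split}
\text{an edge $\{a,p,q\}$ and a chain from $a$ that splits $\{p,q\}$ together contain an $a$-cycle.}
\end{equation}

\begin{definition}
A \textit{snake at $x$} is a chain from a non-marked vertex $x$ whose only marked vertex is its other end. A \textit{nunchaku} is a chain of positive length whose marked vertices are exactly its two ends. A \textit{necklace} is an $a$-cycle whose only marked vertex is $a$.
\end{definition}

Nunchakus are Maker wins. For $k=1$ this is clear. Otherwise Maker picks $u_1,\dots,u_{k-1}$ in order: each $u_i$ forces the reply $v_i$, and the last pick also threatens $v_k$. The same strategy, with $u_k=u_0$, wins on a necklace.

\section{Dangers}\label{S3}

\subsection{The families $\D_1$ and $\D_2$}

\begin{definition}
Let $x$ be a non-marked vertex of $H$.
\begin{itemize}
\item A \textit{$\D_1$-danger at $x$} is a snake at $x$, or an $x$-tadpole without marked vertices.
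\item A \textit{fork at $x$} is a nonempty collection of $\D_1$-dangers at $x$ whose only common non-marked vertex is $x$.
\item A \textit{$\D_2$-danger at $x$} is either a $\D_1$-danger at $x$, or a subhypergraph $D$ that contains $x$, contains no $\D_1$-danger at $x$, and is such that $D^{+x}$ is the union of a fork.
\end{itemize}
Let $I_i(x)$ be the set of non-marked vertices other than $x$ that lie in every $\D_i$-danger at $x$ in $H$. Property $J(\D_i,H)$ says that $I_i(x)\neq\varnothing$ for every non-marked $x$.
\end{definition}

These are the families and properties of \cite{GGS}. We call the elements of $I_1(x)$ the \textit{guards} of $x$, and we call $H$ \textit{fork-free} if it has no fork. When there are at least two non-marked vertices, being fork-free is the same as $J(\D_1,H)$.

\begin{proposition}\label{easy}
Let $H$ have at least two non-marked vertices, and let $i\in\{1,2\}$. If $I_i(x)=\varnothing$, then Maker, starting with $x$, can force a nunchaku or a necklace to be present after at most $i+1$ full rounds. In particular, $x$ is a winning move.
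\end{proposition}

\begin{proof}
Breaker's reply misses some $\D_i$-danger $D$ at $x$. If $D$ is a snake or an $x$-cycle, then $D^{+x}$ is a nunchaku or a necklace. If $D$ is any other $x$-tadpole, Maker picks the vertex common to its tail and its cycle. The tail becomes a nunchaku and the cycle a necklace, and one of them survives the round. In the remaining case, $i=2$ and $D^{+x}$ has a fork, so the case $i=1$ applies from the second round on.
\end{proof}

\subsection{Rooted hypergraphs}

Suppose that $H$ is not a trivial Maker win. Merge its marked vertices into a single vertex $m$, the \textit{root}, adding an isolated root if there were none. This preserves the non-marked parts of the edges and of the $\D_1$-dangers, hence the outcome, the guards and fork-freeness. We call the result \textit{rooted}, and we perform this merging tacitly, also after a round of play. The snakes at $x$ are now the $mx$-chains. We write $R(H)$ for the set of vertices at which there is a snake.

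\begin{lemma}\label{rooted}
Let $H$ be rooted and fork-free.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ has no $m$-tadpole.
\item If $y$ is a guard of $x$, then $H^{+x-y}$ is not a trivial Maker win and has no cycle at its root. Its chains from the root are the chains of $H^{-y}$ from $m$ or from $x$, none of which contains both $m$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two chains of an $m$-cycle form a fork. So do the tail and the cycle of any other $m$-tadpole.

(b) There is no $mx$-chain in $H^{-y}$, and in particular no edge containing $m$ and $x$. This gives the assertions on trivial wins and on chains. A cycle at the new root would come from an $m$-cycle, an $x$-cycle avoiding $m$, or an $mx$-chain of $H^{-y}$, and all three are excluded.
\end{proof}

\subsection{Statement of the main results}

The first result says that, in the absence of forks, the vertices with a snake can be discarded.

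\begin{theorem}\label{thmA}
Let $H$ be fork-free and not a trivial Maker win. Then $H$ is a Breaker win if and only if $H-R(H)$ is.
\end{theorem}

If every non-marked vertex has a snake, then $H-R(H)$ has no edges. With Proposition \ref{easy}, we recover the result of \cite{GGS} that $J(\D_1,H)$ and two rounds suffice in that case. Next comes the central theorem of \cite{GGS}.

\begin{theorem}\label{thmB}
Let $H$ be a 3-uniform marked hypergraph with at least two non-marked vertices, other than a trivial Maker win. Breaker wins on $H$ exactly when $J(\D_2,H)$ holds. In detail:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $x$ with $I_2(x)=\varnothing$ is a winning first move for Maker;
\item if $J(\D_2,H)$ holds, then every $y\in I_2(x)$ is a winning reply to the first move $x$.
\end{enumerate}
Furthermore, Maker wins exactly when she can force a nunchaku or a necklace to be present after at most three full rounds.
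\end{theorem}

\begin{theorem}\label{thmC}
The winner on a hypergraph of rank 3, marked or not, with $n$ vertices and $|E|$ edges can be found in time $O(n^7+n^5|E|)$.
\end{theorem}

The bound in \cite{GGS} is $O(\max(n^5|E|^2,n^6\Delta))$, where $\Delta$ is the maximum degree. Theorem \ref{thmC} implies it, because $n\leq3|E|$ once isolated vertices are removed.

\section{Structural preliminaries}\label{S4}

\subsection{Union lemmas}

A chain that runs into another one can follow it towards a given end, with one exception.

\begin{lemma}\label{touch}
Let $P$ be an $xz$-chain. Let $Q$ be a chain from $q$ whose last pair $\sigma$ is its only pair meeting $P$. Suppose that $q\notin V(P)$, or that $q=x$ and the first edges of $P$ and $Q$ differ.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma$ is not a pair of $P$ read from $x$, then $Q$ extends along $P$ to a $qx$-chain, or to an $x$-cycle if $q=x$.
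\item If $\sigma$ is a pair of $P$ read from $x$, then $P$ and the last edge of $Q$ together contain a $z$-tadpole.
\item If $q\notin V(P)$, then $Q$ extends along $P$ to a $qx$-chain or a $qz$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t$ be the vertex of $\sigma$ that comes first on $P$. The subchain $P[x,t]$ avoids the other vertex of $\sigma$, so we append it to $Q$.

(b) Write $\sigma=\{v_i,u_i\}$. The edge $\{u_{i-1},v_i,u_i\}$ of $P$ differs from the last edge of $Q$, so these two edges form a $u_i$-cycle. Take $P[z,u_i]$ as the tail.

(c) Since $\sigma$ is not a pair of $P$ in both directions, (a) applies to one of the two ends.
\end{proof}

\begin{lemma}\label{tadpole}
Let $T$ be an $x$-tadpole, and let $Q$ be a chain from $q\notin V(T)$ that meets $T$. Then $Q\cup T$ contains a $qx$-chain or a $q$-tadpole.
\end{lemma}

\begin{proof}
Let $P$ be the tail of $T$, from $x$ to $u$, and let $C$ be its cycle. Cut $Q$ at its first pair $\sigma$ meeting $T$.

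Suppose that $\sigma$ meets $P$. Then $Q$ extends to $x$, unless $\sigma$ is a pair of $P$ read from $x$. In that case $Q$ extends along $P$ to $u$, and adding $C$ gives a $q$-tadpole.

Suppose that $\sigma$ misses $P$. Removing either edge of $C$ at $u$, with its outer vertex, leaves a chain from $u$. These two chains cover $C$ and have no common pair, and each pair of one meets the other. So $\sigma$ meets one of them without being one of its pairs. Then $Q$ extends along that chain to $u$, and along $P$ to $x$.
\end{proof}

\subsection{Gates and islands}

In this subsection, $H$ is rooted and has no $m$-cycle, and $R=R(H)$.

\begin{definition}
A \textit{gate} is a set of two vertices of $R$ that no chain from $m$ splits.
\end{definition}

A chain from $m$ that meets a gate has it as one of its pairs, as we see by cutting the chain. By \eqref{split}, the first pair of every chain from $m$ is a gate.

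\begin{lemma}\label{merge}
Let $P$ and $P'$ be chains from $m$ with different first edges and the same last pair $\sigma$, which share no vertex outside $\sigma\cup\{m\}$. Then $\sigma$ is a gate.
\end{lemma}

\begin{proof}
Otherwise, some chain $Q$ from $m$ ends at a vertex $c\in\sigma$ and avoids the other vertex of $\sigma$. Choose a counterexample $(P,P',Q)$ with $Q$ shortest. Read $Q$ backwards from $c$, and cut it at its first pair $\tau$ meeting $V(P\cup P')\setminus\sigma$. Such a pair exists, since this set contains $m$. Call the resulting chain $Q'$.

If $m\in\tau$, then one of $P,P'$ avoids the other vertex of $\tau$, and forms an $m$-cycle with $Q'$. So $m\notin\tau$. If $\tau=\{t,t'\}$ with $t\in V(P)$ and $t'\in V(P')$, then $P[m,t]$, $P'[m,t']$ and the last edge of $Q'$ form an $m$-cycle. So we may assume that $\tau$ misses $P'$.

Now $P'\cup Q'$ is a chain from $m$, and $\tau$ is its only pair meeting the chain $P-\sigma$. By Lemma \ref{touch}(a), $\tau$ is a pair of $P-\sigma$. Thus $P'\cup Q'$, together with $P$ cut at $\tau$, satisfies the hypothesis. As $\tau$ is a pair of $Q$ read from $c$, a proper initial segment of $Q$ splits it. This contradicts the choice of $Q$.
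\end{proof}

\begin{definition}
An \textit{island} is a rooted hypergraph in which $m$ lies in a single edge $\{m,c,d\}$, no other edge contains $\{c,d\}$, every non-marked vertex has a snake, and $\{c,d\}$ is the only gate.
\end{definition}

For a gate $\gamma$ of $H$, let $K_\gamma$ be the set of vertices $v$ such that $\gamma$ is the last gate on some chain from $m$ to $v$. Note that $\gamma\subseteq K_\gamma$. Let $L_\gamma$ be the rooted hypergraph on $K_\gamma\cup\{m\}$ whose edges are $\gamma\cup\{m\}$ and the edges of $H$ inside $K_\gamma$ that contain no gate. We call the $L_\gamma$ the \textit{islands of $H$}.

\begin{proposition}\label{islands}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sets $K_\gamma$ partition $R$. If a chain from $m$ meets $K_\gamma$, then its first pair to do so is $\gamma$.
\item Every edge that meets $R$ contains a gate or lies inside some $K_\gamma$.
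\item Every $L_\gamma$ is an island.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H^*$ consist of the edges of $H$ that contain no gate, and of an edge $\gamma\cup\{m\}$ for each gate $\gamma$. If $Q$ is a chain of $H$ from $m$ with last gate $\gamma$, then replacing its part up to $\gamma$ by $\gamma\cup\{m\}$ gives a chain $Q^*$ of $H^*$.

We first show that $H^*$ has no $m$-cycle. Such a cycle would give two distinct gates $\{c,d\}$ and $\{c',d'\}$, and a $cc'$-chain $P$ of $H$ avoiding $m,d,d'$. Take a chain of $H$ from $m$ to $c$ and cut it at its first pair meeting $P$. If it contains $d$, then that pair is $\{c,d\}$, and following $P$ to $c'$ splits $\{c',d'\}$. The case where it contains $d'$ is symmetric. Otherwise Lemma \ref{touch}(c) extends it to $c$ or $c'$, and again a gate is split.

(a) The sets $K_\gamma$ clearly cover $R$. Suppose that two chains $Q_1,Q_2$ from $m$ to the same vertex have different last gates. Let $\sigma$ be the first pair of $Q_2^*$ meeting $Q_1^*$. By Lemma \ref{touch}(a) in $H^*$, it is also a pair of $Q_1^*$. It is not a gate of $H$, since the only gates on $Q_1^*$ and $Q_2^*$ are their first pairs, which differ. So some chain $Q$ of $H$ from $m$ ends in $\sigma$ and splits it. Then $Q^*$ splits $\sigma$ too, contradicting Lemma \ref{merge} in $H^*$.

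Hence the sets $K_\gamma$ are disjoint. Every chain from $m$ to a vertex of $K_\gamma$ therefore has $\gamma$ as a pair, which gives the second assertion.

(b) Let $e$ meet $R$ and contain no gate, so that $m\notin e$. Consider the chains from $m$ that meet $e$, each cut at its first pair meeting $e$. If one of them contains a single vertex of $e$, then it extends by $e$, and all three vertices get the same last gate. Otherwise all their last pairs lie in $e$. Let $\sigma$ be one of these pairs. A chain splitting $\sigma$ provides a different one, $\sigma'$. Each of $\sigma,\sigma'$ lies in one set $K_\gamma$, and they intersect, so $e=\sigma\cup\sigma'$ does too.

(c) If $Q$ is a chain from $m$ ending in $K_\gamma$, then $Q^*$ lies in $L_\gamma$. So every vertex of $K_\gamma$ has a snake in $L_\gamma$. By (a), a two-element subset of $K_\gamma$ other than $\gamma$ is not a gate of $H$. It is thus split by such a chain $Q$ ending in it, and hence by $Q^*$.
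\end{proof}

\begin{corollary}\label{inherit}
If $H$ is fork-free, then so are its islands.
\end{corollary}

\begin{proof}
Let $z\in K_\gamma$, and let $s$ be a guard of $z$ in $H$. Fix a chain $W$ from $m$ with last pair $\gamma$. It meets $K_\gamma$ only in $\gamma$, so a snake at $z$ in $L_\gamma$ becomes a snake of $H$ when the edge $\gamma\cup\{m\}$ is replaced by $W$. The tadpoles of $L_\gamma$ avoiding $m$ are tadpoles of $H$. Hence, if $s\in K_\gamma$, then $s$ is a guard of $z$ in $L_\gamma$. If not, all $\D_1$-dangers at $z$ in $L_\gamma$ are snakes, and any vertex of $\gamma\setminus\{z\}$ is a guard.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proofs of Theorems \ref{thmA}--\ref{thmC} assuming Lemma \ref{key}}

Everything follows from one lemma about a single island, proved in Section \ref{Skey}.

\begin{lemma}\label{key}
In a fork-free island $H$, every non-marked vertex $x$ has a guard $y$ such that all islands of $H^{+x-y}$ are fork-free.
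\end{lemma}

\subsubsection{Structural results}

In a fork-free rooted hypergraph $H$, call a guard $y$ of $x$ \textit{safe} if all islands of $H^{+x-y}$ are Breaker wins. These islands are defined, by Lemma \ref{rooted}(b).

\begin{lemma}\label{safe}
Let $H$ be rooted and fork-free. If every non-marked vertex has a safe guard, then $H$ is a Breaker win.
\end{lemma}

\begin{proof}
For a set $U$ of non-marked vertices, let $H[U]$ be the subhypergraph induced on $U\cup\{m\}$. We show by induction on $|U|$ that $H[U]$ is a Breaker win. It has no edges if $|U|\leq1$.

Suppose that Maker picks $x\in U$. Let $y$ be a safe guard of $x$ in $H$, and put $H'=H^{+x-y}$ and $R'=R(H')$. Breaker picks $y$ if $y\in U$, and any vertex otherwise. Every surviving edge is an edge of $H'$. If it meets $R'$, then it contains the non-marked part of an edge of an island of $H'$, by Proposition \ref{islands}(b). If not, it is an edge of $H[U\setminus(R'\cup\{x,y\})]$, which is a Breaker win by induction. Proposition \ref{boards} concludes.
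\end{proof}

\begin{proposition}\label{islandwin}
Every fork-free island is a Breaker win.
\end{proposition}

\begin{proof}
The islands of $H^{+x-y}$ have fewer vertices than $H$. So, by induction, the guards given by Lemma \ref{key} are safe, and Lemma \ref{safe} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $H$ is a Breaker win, then so is its subhypergraph $H-R(H)$. Conversely, the islands of $H$ are Breaker wins by Corollary \ref{inherit} and Proposition \ref{islandwin}. By Proposition \ref{islands}(b), we can apply Proposition \ref{boards} to these islands and $H-R(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Item (i) is part of Proposition \ref{easy}. For (ii), assume $J(\D_2,H)$. Then $H$ is fork-free. Let $y\in I_2(x)$, which is in particular a guard of $x$, and put $H'=H^{+x-y}$.

Suppose that $H'$ has a fork. Some member of this fork contains $x$, since $H$ is fork-free. Its union is therefore $D^{+x}$ for a subhypergraph $D$ of $H^{-y}$ containing $x$. As $D$ avoids $y$, it contains no $\D_1$-danger at $x$. So $D$ is a $\D_2$-danger at $x$ avoiding $y$, a contradiction.

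Thus $H'$ is fork-free, and $y$ is safe by Corollary \ref{inherit} and Proposition \ref{islandwin}. This holds for every $x$, so $H$ is a Breaker win by Lemma \ref{safe}. The edges of $H'-R(H')$ are edges of $H$ avoiding $x$, so $H'-R(H')$ is a Breaker win too. By Theorem \ref{thmA}, so is $H'$, which proves (ii).

Finally, if Maker wins, then $J(\D_2,H)$ fails, and Proposition \ref{easy} gives the bound of three rounds. The converse holds because nunchakus and necklaces are Maker wins.
\end{proof}

\subsubsection{Algorithmic result}

The proof of Proposition \ref{islands} is constructive, and supplies the only subroutine that we need.

\begin{lemma}\label{subroutine}
Given a rooted hypergraph $H$, in time $O(n^3+n|E|)$ one can find an $m$-cycle if there is one, and compute $R(H)$ otherwise.
\end{lemma}

\begin{proof}
We keep a list of chains from $m$, initially the edges at $m$. There are at most $n/2$ of those, unless two of them form an $m$-cycle. Define \textit{provisional} versions of $R$, of the gates and of the sets $K_\gamma$ by using only initial segments of listed chains. If the pair of an edge at $m$ ever gets split, then \eqref{split} gives an $m$-cycle and we stop. Until then, we repeat the first of the following steps that applies.
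\begin{enumerate}
\item \textit{Two provisional sets $K_\gamma$ intersect.} Follow the proof of Proposition \ref{islands}(a) with listed chains. Either Lemma \ref{touch}(a) or the descent in Lemma \ref{merge} produces an $m$-cycle of the provisional $H^*$. The argument excluding such cycles turns it into a chain of $H$ from $m$ that splits a provisional gate. Add this chain to the list.
\item \textit{An edge $e$ violates the provisional version of Proposition \ref{islands}(b).} The proof of (b) gives a listed segment that extends by $e$. Add the extended chain. It covers a new vertex, or splits a provisional gate, or makes Step 1 apply next.
\end{enumerate}

Suppose that neither step applies. We claim that every chain from $m$ stays in the provisional sets $K_\gamma$, and first meets each of them, if at all, in the pair $\gamma$. Indeed, extend such a chain from its end $u$ by an edge $e$. If $e$ contains no provisional gate, then it lies in the same set as $u$. If it contains one, say $\gamma$, then $u\notin\gamma$, for otherwise both vertices of $\gamma$ would already be on the chain. So $\gamma$ is the new pair, and the claim follows by induction. Hence the provisional $R$ is $R(H)$. Moreover, no chain from $m$ splits the pair of an edge at $m$, so there is no $m$-cycle.

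A vertex can only ever belong to one provisional gate, namely the pair in which it was first covered, and a split set stays split. So there are $O(n)$ steps and $O(n)$ listed chains. A step scans the list and the edges, and performs at most $n$ descents of cost $O(n)$ each. It thus takes time $O(n^2+|E|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
After dismissing trivial wins, we may assume that $H$ is 3-uniform and rooted. For every set $Y$ of at most three non-marked vertices and every vertex $r\notin Y$, apply Lemma \ref{subroutine} to $H-Y$, with $r$ as its only marked vertex, and store the answer. These $O(n^4)$ calls take time $O(n^7+n^5|E|)$.

Consider a position after at most three rounds, with marked set $X\ni m$ and deleted set $Y$. Accept it if, for some $r\in X$, the call for $(Y,r)$ found a cycle or returned a set meeting $X$. Every position containing a nunchaku or a necklace is accepted. Every accepted position contains one, up to additional marks, and so is a Maker win. By Theorem \ref{thmB}, Maker wins exactly when she can force an accepted position within three rounds. This game tree has $O(n^6)$ nodes, each tested in constant time.
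\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{Skey}

Let $H$ be a fork-free island with gate $\{a,b\}$, and let $x$ be a non-marked vertex. Recall that $H$ has no $m$-tadpole. Throughout this proof, guards are taken in $H$.

\subsubsection{Choosing the reply}

For non-marked vertices $u$ and $v$, say that $u$ \textit{dominates} $v$ if every chain from $m$ that contains $v$ also contains $u$. This relation is reflexive and transitive. Two distinct vertices that dominate each other form a gate, so they are $a$ and $b$. \textbf{We choose a guard $y$ of $x$ that dominates as few vertices as possible.}

\begin{claim}\label{avoid}
Let $v\notin\{x,y\}$ be dominated by $y$, with $\{y,v\}\neq\{a,b\}$. Then some snake at $x$ avoids $v$.
\end{claim}

\begin{proof}
The vertex $v$ does not dominate $y$. So it dominates fewer vertices than $y$, and is not a guard of $x$. Take a $\D_1$-danger at $x$ avoiding $v$. If it is a snake, we are done. Otherwise it is a tadpole $T$, which contains $y$. Let $Q$ be an $my$-chain avoiding $v$. By Lemma \ref{tadpole}, $Q\cup T$ contains an $mx$-chain.
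\end{proof}

Put $G=H^{-y}$. Let $L$ be an island of $H^{+x-y}$, with gate $\{c,d\}$ and set of non-marked vertices $K$. By Lemma \ref{rooted}(b) and Proposition \ref{islands}(a),
\begin{equation}\label{entry}
\text{if a chain of $G$ from $m$ or from $x$ meets $K$, then its first pair to do so is $\{c,d\}$.}
\end{equation}
Fix one such chain $W$, cut at $\{c,d\}$, and let $\{w,c,d\}$ be its last edge. We must show that $L$ is fork-free.

\subsubsection{Guards that fail in $L$}

A guard lying in $K$ can miss a snake of $L$ in only one situation.

\begin{claim}\label{mates}
Let $z,s\in K$, where $s$ is a guard of $z$. If some snake at $z$ in $L$ avoids $s$, then $W$ starts at $x$ and $\{y,s\}=\{a,b\}$.
\end{claim}

\begin{proof}
In that snake, replace the edge at the root by $W$. This gives a chain $P$ of $G$, from $m$ or $x$ to $z$, that contains $c,d$ and avoids $s$. Since $s$ is a guard of $z$, it starts at $x$. Let $\{x,v\}$ be the last pair of $P$ read from $z$, and put $Z=V(P)\cup\{s\}$. We begin with two facts.
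\begin{enumerate}[label=(\Alph*)]
\item A chain of $G$ from $m$ misses $Z$. In other words, $y$ dominates every vertex of $Z$.
\item A chain of $G$ from $x$ that avoids $v$ meets $Z$ only in $x$.
\end{enumerate}
By \eqref{entry}, a counterexample to either fact has a pair meeting $P$, and avoids $s$ once it is cut at the first such pair. Now apply Lemma \ref{touch}. For (A), we get a snake at $x$ avoiding $y$ or a snake at $z$ avoiding $s$. For (B), we get an $x$-cycle avoiding $y$ or a $z$-tadpole avoiding $s$, neither of which contains $m$. All four are impossible, as $y$ and $s$ are guards.

Suppose now that $\{y,s\}\neq\{a,b\}$. By (A) and Claim \ref{avoid}, some chain from $m$ to $x$ avoids $s$. Cut it at its first pair $\sigma$ meeting $P$. By (A), it has an earlier pair containing $y$. So its last edge avoids $m$, and its first pair $\{a,b\}$ misses $P$. The cut chain cannot extend along $P$ to $z$, because it avoids $s$. By Lemma \ref{touch}, $\sigma$ is then a pair of $P$ read from $z$, and the last edge forms an $x$-tadpole with part of $P$. This tadpole contains $y$, so that edge is $\sigma\cup\{y\}$. Following this edge, and then $P$ back to $x$, we obtain a chain $P'$ from $y$ to $x$ whose pairs are all pairs of $P$ read from $z$.

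Since $\{a,b\}$ misses $P$, Claim \ref{avoid} also gives a chain $Q$ from $m$ to $x$ avoiding $v$. Let $\{y,y'\}$ be its pair containing $y$. The earlier pairs miss $Z$, by (A). Moreover $y'\notin V(P)$, for otherwise $Q[m,y']\cup P[y',z]$ would be a snake at $z$ avoiding $s$. So $Q[m,y]$ misses $P$, and $Q$ continues from $y'$ or from $y$.
\begin{itemize}
\item Suppose that $Q$ continues from $y'$. By (B) applied to $Q[x,y']$, the chain $Q$ meets $Z$ only in $x$. Then $Q\cup P$ is a snake at $z$ avoiding $s$.
\item Suppose that $Q$ continues from $y$. Write its next edge as $\{y,u',u\}$, where $Q[u,x]$ is the rest of $Q$. By (B) applied to $Q[x,u]$, the chain $Q[y,x]$ meets $P$ at most in $x$ and $u'$. A common pair of $Q[y,x]$ and $P'$, both read from $y$, would thus contain $x$ and equal $\{x,v\}$. But $Q$ avoids $v$, so there is none. By Lemma \ref{touch}(a), the union of these two chains contains a $y$-cycle. With $Q[m,y]$, it forms an $m$-tadpole.
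\end{itemize}
Both cases are impossible.
\end{proof}

\subsubsection{Finishing the proof}

Suppose that $L$ has a fork at $z$, and let $s$ be a guard of $z$. All snakes of $L$ contain $c$ and $d$, so the fork includes a tadpole $T$. The tadpoles of the fork are $\D_1$-dangers in $H$, so they contain $s$. Hence $s\in K$, and some snake of the fork avoids $s$. In particular $s\notin\{c,d\}$. By Claim \ref{mates}, $W$ starts at $x$, and we may assume that $y=a$ and $s=b$. We will show that $c$ or $d$ has no guard.

From now on, we replace the root of $L$ by $w$, so that $L$ is a subhypergraph of $G$ avoiding $m$. Then
\begin{equation}\label{none}
\text{$L$ contains no $w$-tadpole and no $b$-tadpole.}
\end{equation}
Indeed, the former would extend by $W[x,w]$ to an $x$-tadpole avoiding $y$ and $m$. The latter would extend by $\{m,a,b\}$ to an $m$-tadpole.

As $T$ contains $b$ but no $b$-tadpole, $b$ is an outer vertex of its cycle. Let $e=\{b,p,q\}$ be the edge of that cycle containing $b$. The rest of the cycle is a $pq$-chain $S$ avoiding $b$ and $w$.

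\begin{claim}\label{degree}
The edge $e$ is the only edge of $L$ containing $b$.
\end{claim}

\begin{proof}
Let $\{b,p',q'\}$ be any edge of $L$ at $b$. Since $L$ is an island, some chain from $w$ splits $\{p',q'\}$. We may assume that it ends at $p'$. It avoids $b$, by \eqref{split} and \eqref{none}, so it extends to $b$ by our edge. Thus every edge at $b$ is the first edge of a chain from $b$ to $w$. By Lemma \ref{touch}, two such edges would yield a $b$-cycle or a $w$-tadpole, contradicting \eqref{none}.
\end{proof}

Take a chain of $L$ from $w$ to $b$, and name $c,d$ so that it continues from $c$. Its part after the first edge is a $cb$-chain $N$ of positive length that avoids $d$ and $w$.

\begin{claim}\label{detour}
There is a $cd$-chain in $L$ that avoids $w$ and $b$.
\end{claim}

\begin{proof}
Let $\{c,u,u'\}$ be the first edge of $N$. Some chain of $L$ from $w$ splits $\{u,u'\}$, and we may assume that it ends at $u$. It cannot continue from $c$, since \eqref{split} would give a $c$-cycle avoiding $d$ and $w$, hence a $w$-tadpole. So it continues from $d$. Dropping its first edge and appending $\{u,u',c\}$ gives a $cd$-chain avoiding $w$.

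Suppose that this chain contains $b$. By Claim \ref{degree}, up to swapping $p$ and $q$, it consists of a $cp$-chain $A$, the edge $e$, and a $dq$-chain $A'$ disjoint from $A$. Take a shortest sequence of consecutive edges of $S$ whose first edge $f$ meets $A$ and whose last edge $f'$ meets $A'$. In this sequence, only $f$ meets $A$ and only $f'$ meets $A'$, each in at most two vertices. As in Lemma \ref{touch}(a), the sequence extends along $A$ and $A'$ to the required $cd$-chain, unless $f$ contains a pair of $A$ read from $c$, or $f'$ contains a pair of $A'$ read from $d$.

These two exceptions are symmetric, so consider the first. Let $t$ be the vertex of $f$ outside $A$. If $t\neq q$, then Lemma \ref{touch}(b) gives a $p$-tadpole in $A\cup f$, and $e$ extends it to a $b$-tadpole. If $t=q$, then $f$, the part of $A$ from that pair to $p$, and $e$ form a $q$-cycle avoiding $c$. With $A'$ and $\{w,c,d\}$, this gives a $w$-tadpole. Both contradict \eqref{none}.
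\end{proof}

Let $t$ be a guard of $c$. The chain of Claim \ref{detour} forms a $c$-cycle with $\{w,c,d\}$, so $t\in K\cup\{w\}$ and $t\neq b$. The chain $N$ forms a snake at $c$ with $\{m,a,b\}$, so $t\notin\{d,w\}$. Thus $t\in K$, and the edge of $L$ at its root is a snake at $c$ avoiding $t$. Claim \ref{mates}, applied to $c$ and $t$, gives $\{y,t\}=\{a,b\}$, that is, $t=b$. This contradiction shows that $L$ is fork-free, and proves Lemma \ref{key}. \qed

\section{Conclusion}\label{S6}

On hypergraphs of rank 3, Breaker's side of the game comes down to one fact: he wins on an island without forks. This also explains the three rounds in the theorem of Galliot, Gravier and Sivignon. If Breaker can always leave a fork-free position after the first round, then everything Maker can reach by forcing moves lies on islands that he wins, and the rest is a piece of the initial board. Otherwise Maker obtains a fork, which she turns into a nunchaku or a necklace in two more rounds.

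Our argument does not address the conjecture of Rahman and Watson \cite{RW20} for formulas with negated literals. There, an extra move can hurt the player who makes it, so even Proposition \ref{boards} would need a substitute.

\begin{thebibliography}{GGS23}

\bibitem[Bah22]{Bah22} L. Bahack. Solving the general case of rank-3 Maker-Breaker games in polynomial time. arXiv:2209.11202, 2022.

\bibitem[Gal25]{Gal25} F. Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. Preprint, 2025.

\bibitem[GGS22]{GGS} F. Galliot, S. Gravier and I. Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022 (revised version).

\bibitem[GGS23]{GGS23} F. Galliot, S. Gravier and I. Sivignon. $(k-2)$-linear connected components in hypergraphs of rank $k$. arXiv:2307.06752, 2023.

\bibitem[Kut05]{Kut05} M. Kutz. Weak positional games on hypergraphs of rank three. In \textit{EuroComb 2005}, DMTCS Proceedings AE, 31--36, 2005.

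\bibitem[RW20]{RW20} M. L. Rahman and T. Watson. Tractable unordered 3-CNF games. In \textit{LATIN 2020}, Lecture Notes in Computer Science, Springer, 2020. Also ECCC TR19-160.

\bibitem[Sch78]{Sch78} T. J. Schaefer. On the complexity of some two-person perfect-information games. \textit{Journal of Computer and System Sciences} 16, 185--225, 1978.

\end{thebibliography}

\end{document}
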